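\documentclass[twocolumn,amsmath,amssymb,prd]{revtex4}

\begin{document}

\title{Beyond the observation time: an upper limit on the rate of strong gravitational wave bursts in the resonant bar band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a new upper limit on the rate at which strong gravitational wave bursts near 900 Hz reach the Earth. The present limits, 1.7 per year from IGEC2 and 1.3 per year from LIGO and Virgo, are fixed by the observation time and stop improving as the amplitude grows. However, sources that send loud bursts from our Galaxy also send faint ones from other galaxies, and none has been found. We assume that the burst rate of a galaxy follows its $K$-band light, and that the Galactic sources are axisymmetric with a density that does not grow outwards. The distribution of burst energies is left arbitrary up to about $70\,M_\odot c^2$. For sine-Gaussians at 849 Hz, published null searches then imply that bursts with $h_{rss}\ge h$ arrive at a rate below $0.46\,(10^{-19}\,{\rm Hz}^{-1/2}/h)^2$ per year, at 90\% confidence, for $h$ from $10^{-19}$ to $10^{-18}\,{\rm Hz}^{-1/2}$. This improves the previous limit by a factor that grows from 2.8 to 280 over that range. With no assumption on the location of the sources, pooling bar and interferometer data gives 0.49 per year in the limit of very strong signals.
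\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

For many years the watch for a rare, strong burst of gravitational waves (GW) was kept by cryogenic resonant bars. Their strength was the length of their runs. When a search of duration $T$ finds nothing, the rate of the bursts it would have detected is below $2.3/T$ at 90\% confidence.

The bars were first operated as a network by the IGEC collaboration \cite{IGEC1}. Its successor, IGEC2, analyzed six months of 2005 \cite{IGEC2a} and then 515 days in 2005-2007 \cite{IGEC2b}. In the latter run at least three antennas were observing for 482.3 days, and no candidate was found at a false alarm rate of one per century. The corresponding limit is 1.7 per year. Above $h_{rss}\sim10^{-19}\,{\rm Hz}^{-1/2}$ it was twice as low as that from the first year of the LIGO S5 run \cite{S5a}. A further 761 days of EXPLORER and NAUTILUS data also gave a null result \cite{ROG}.

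The initial LIGO and Virgo detectors, with the complete S5 and S6 runs, reached 1.3 per year \cite{S5b,S6}. This is the lowest published limit known to us on the arrival rate of strong bursts. The searches with the advanced detectors \cite{O1,O2,O3,O3ML,O4a} are far more sensitive, but each is shorter, and none has found a burst other than those from binary mergers. They constrain the rate per unit volume of uniformly distributed standard candles.

A limit of that kind does not give the rate of loud bursts at the Earth. At $10^{-19}\,{\rm Hz}^{-1/2}$ the sources are Galactic, so that they are far from uniform, and their energies are unknown. One could be looking at a powerful event near the Galactic center or at a weak one next door. Galactic dynamics gives a bound through the allowed mass loss \cite{DM}, but at these amplitudes it is much weaker than the direct searches.

The advance reported here is a conversion of the interferometer results into a limit on loud bursts that holds for \textit{every} distribution of energies. Powerful sources would have been seen in other galaxies. Weak sources are loud only when they are very close, and then the many distant ones in our own Galaxy would have been seen. We locate the least favorable energy between these two regimes and bound its contribution in closed form.

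Several ingredients are borrowed. Sensitive volumes and rate densities are standard in burst searches \cite{S5b,S6}, and so is the weighting of galaxies by their light \cite{Kopparapu}. Nearby galaxies have been used in the same spirit to bound the rate of giant magnetar flares \cite{Popov}. The maximization over an unknown distribution is the device of halo-independent dark matter analyses \cite{FIW}. We analyze no new data, and all experimental inputs are taken from the literature.

In the next section we list these inputs and our assumptions. The bound is derived in sect.~\ref{sec:analysis}, where we also examine its systematic errors. The last section gives the numerical limits and discusses them.

\section{\label{sec:data}The inputs: the null searches and the nearby galaxies}

We measure a burst by its amplitude at the Earth, $h_{rss}^2=\int(h_+^2+h_\times^2)\,dt$. For a source at distance $D$ we call $A=D\,h_{rss}$ the \textit{strength} of the burst. Our reference values are
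\begin{equation}
h_0=10^{-19}\,{\rm Hz}^{-1/2},\qquad A_0=R_0h_0,
\end{equation}
where $R_0=8.2$ kpc is the distance to the Galactic center \cite{BHG}. At the frequency $f_0=849$ Hz the isotropic equivalent energy is \cite{O3ML}
\begin{equation}
E=\frac{\pi^2c^3}{G}f_0^2A^2=0.0103\left(\frac{A}{A_0}\right)^2M_\odot c^2 .
\label{eq:energy}
\end{equation}

The searches that we use are listed in table~\ref{tab:runs}. None of them produced a candidate, apart from identified binary mergers, which lie at much lower frequency.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}\hline
\textbf{Search} & \textbf{Epoch} & \textbf{Live time}\\ \hline
IGEC2 \cite{IGEC2a} & May-Nov 2005 & 130 d\\ \hline
IGEC2 \cite{IGEC2b} & Nov 2005-Apr 2007 & 482.3 d\\ \hline
EXPLORER-NAUTILUS \cite{ROG} & Apr 2007-Jun 2010 & 761 d\\ \hline\hline
S5+S6 \cite{S6} & 2005-2010 & 1.74 yr\\ \hline
O1 \cite{O1} & 2015-2016 & 43 d\\ \hline
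O2 \cite{O2} & 2016-2017 & 106 d\\ \hline
O3 \cite{O3ML} & 2019-2020 & 206.57 d\\ \hline
\end{tabular}
\caption{The null searches. The coincident times of O1 and O2 (48 and 118 days) have been reduced by 10\% to allow for vetoes. Only S5+S6 overlaps other entries.}
\label{tab:runs}
\end{table}

The most important input is the O3 analysis of the two LIGO detectors in \cite{O3ML}, with live time $T_3=0.5656$ yr. Its efficiency $\epsilon(h_{rss})$ was measured with software injections, at a false alarm rate of one per century. Table I of that paper gives the amplitude $h_{50}$ at which $\epsilon=1/2$. It also gives the sensitive volume
\begin{equation}
V(A)=4\pi\!\int_0^\infty\!\epsilon(A/D)D^2dD=v\left(\frac{A}{10^{-22}\,{\rm Hz}^{-1/2}}\right)^{3}.
\label{eq:volume}
\end{equation}
We use the circularly polarized sine-Gaussians at 849 Hz, the tabulated frequency closest to the bar resonances. Their quality factors $Q=3$, 9 and 100 correspond to durations of 0.8, 2.4 and 27 ms, about the range targeted by IGEC2. The values of $h_{50}$ and $v$ are copied in table~\ref{tab:results}.

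From S5+S6, O1 and O2 we need much less. At this frequency their 50\% amplitudes are all below
\begin{equation}
h_G=5\cdot10^{-21}\,{\rm Hz}^{-1/2}
\end{equation}
\cite{S5a,S5b,S6,O1,O2}, and we credit them with an efficiency of only $1/2$ above $h_G$.

Our assumptions are the following.
\begin{itemize}
\item[(a)] The bursts form a stationary Poisson process. Our Galaxy emits $\nu(dA)$ bursts per year with strength in $dA$, and their positions are independent of their strengths. The measure $\nu$ is arbitrary, so it also accounts for beamed emission with random orientation. We count the bursts with $A\le82A_0$, i.e.\ with $E$ up to about $70\,M_\odot c^2$.
\item[(b)] Any other galaxy has the same $\nu$, multiplied by its $K$-band luminosity in units of that of the Milky Way.
\item[(c)] The density of Galactic sources is axisymmetric and, at each height, does not increase with the distance from the axis. The sources lie within $2R_0$ of the center, hence within $3R_0$ of the Sun.
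\item[(d)] The efficiencies do not decrease with $h_{rss}$, and their sky averages apply to every direction.
\end{itemize}
Condition (c) admits exponential discs of any thickness, spheroids, and a point source at the center, in any proportion. We return to (b) and (d) in sect.~\ref{sec:syst}.

Let $N(D)$ be the luminosity of all other galaxies within a distance $D$, in units of the Milky Way value $5.0\cdot10^{10}L_\odot$ \cite{KT,KK}. No galaxy of any weight lies within $2R_0$. Those within 0.68 Mpc are together much fainter than the Milky Way. Thus
\begin{equation}
N(2R_0)=0,\qquad N(0.68\ {\rm Mpc})\le1 .
\label{eq:Nupper}
\end{equation}
As a lower bound we adopt, for $D\ge0.77$ Mpc,
\begin{equation}
N(D)\ge\frac{4\pi}{3}nD^3,\qquad n=6.4\cdot10^{-3}\,{\rm Mpc}^{-3},
\label{eq:Nlower}
\end{equation}
that is, $N\ge0.0268\,D^3$ with $D$ in Mpc. The catalogs support it in three ranges.
\begin{itemize}
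\item Up to 6.1 Mpc five galaxies suffice \cite{KK}. M31, at 0.77 Mpc, gives $N=1.07$, while the bound is 0.95 at 3.28 Mpc. There IC\,342 raises $N$ to 1.86, while the bound is 1.36 at 3.70 Mpc. At that distance NGC\,5128, M81 and NGC\,253 have raised $N$ to 7.1, while the bound is 6.1 at 6.1 Mpc.
\item Up to 40 Mpc, the mean luminosity density around us exceeds the cosmic value $3.9\cdot10^8L_\odot\,{\rm Mpc}^{-3}$ (figs.~1 and 3 of \cite{KT}). That profile includes a factor 1.35 for the zone of avoidance. Removing the Milky Way with this weight leaves $N\ge0.0329D^3-1.35$, which implies (\ref{eq:Nlower}) beyond 6.1 Mpc.
\item Farther out we rely on table 2 of \cite{KT}. Its lowest density, $3.2\cdot10^8L_\odot\,{\rm Mpc}^{-3}$ within 135 Mpc, is the one that defines our $n$. We shall see that this range enters with a wide margin.
\end{itemize}

\section{\label{sec:analysis}Rate Analysis}

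We want to bound $R(h)$, the rate of bursts that reach the Earth with $h_{rss}\ge h$, for $h_0\le h\le10h_0$. We first reduce the problem to a single strength $A$. We then bound the number of sources that would be loud, and the number that would have been detected.

\subsection{The reduction to a single strength}

Let $\mu(r)$ be the fraction of the Galactic sources within a distance $r$ of the Sun, and let $M(r)=\mu(r)+N(r)$. A burst of strength $A$ is at least as loud as $h$ when its source lies within $r=A/h$. Hence
\begin{equation}
R(h)=\int M(A/h)\,\nu(dA).
\end{equation}
The interferometer runs have live times $T_k$ and efficiencies $\epsilon_k$, and they do not overlap one another. The mean number of bursts that they detect is $\lambda=\int W(A)\,\nu(dA)$, where
\begin{equation}
W(A)=\sum_kT_k\int\epsilon_k(A/D)\,dM(D)
\end{equation}
is the \textit{exposure}. By (d), $W$ does not decrease with $A$.

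The probability of finding no candidate is at most $e^{-\lambda}$, whatever the background. The null results therefore give $\lambda<\ln10=2.303$ at 90\% confidence. Since $\nu$ is a positive measure,
\begin{equation}
R(h)\le2.303\,\sup_A\frac{M(A/h)}{W(A)} .
\label{eq:master}
\end{equation}
This holds for all $h$ at once, because only one statement on $\lambda$ has been used. Nothing is lost in this step, since standard candles of a suitable strength come as close as we like to the supremum. If several waveforms are present, the supremum is taken over them too.

\subsection{The Galactic sources}

Assumption (c) has two consequences:
\begin{align}
\mu(r)&\le(r/R_0)^2, \label{eq:geo1}\\
\mu(r)&\le\frac{16r^2}{(r'-2r)^2}\,\mu(r')\quad{\rm if}\ \ 6r\le r'\le3R_0 . \label{eq:geo2}
\end{align}
We prove both in each plane of constant height, and then integrate over the height. In such a plane the ball of radius $r$ around the Sun is contained in a disc $B$ of radius $r$. The center $P$ of $B$ is at distance $R_0$ from the axis.

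For (\ref{eq:geo1}) we may take $s=r/R_0<1$. A density that does not increase outwards is a superposition of uniform discs centered on the axis. It is thus enough to treat one such disc, of radius $a$. If $a\ge R_0$, the fraction of it that lies in $B$ is at most $r^2/a^2\le s^2$. If $a<R_0$, note that $B$ is seen from the axis within a half angle $\arcsin s\le\pi s/2$, and that it contains no point closer than $R_0-r$ to the axis. The fraction is then zero for $a\le R_0-r$, and otherwise at most
\begin{equation}
\frac{\arcsin s}{\pi}\left[1-\frac{(R_0-r)^2}{a^2}\right]\le\frac s2\,(2s-s^2)\le s^2 .
\end{equation}

For (\ref{eq:geo2}) only the planes that meet the ball matter, and their height differs from that of the Sun by at most $r$. Draw the ray from $P$ towards the axis. Let $B'$ be the disc whose diameter is the part of this ray between the distances $r$ and $r'/2$ from $P$. The center of $B'$ is at distance $r/2+r'/4\le R_0$ from $P$, so it does not lie beyond the axis. Every point of $B'$ is therefore within $R_0-r$ of the axis, and the density there is at least as large as anywhere in $B$. Moreover $B'$ is within $(r'^2/4+r^2)^{1/2}<r'$ of the Sun. The ratio of the areas of $B$ and $B'$ is $16r^2/(r'-2r)^2$, which proves (\ref{eq:geo2}).

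\subsection{The exposure}

We begin with the other galaxies, for which we keep only O3. For $0<u<1$ let $D_u$ be the distance out to which $\epsilon(A/D)>u$. Writing the efficiency as an integral over its levels, we have
\begin{equation}
\int\epsilon\,dN=\int_0^1N(D_u)\,du,\qquad V(A)=\int_0^1\frac{4\pi}{3}D_u^3\,du ,
\end{equation}
where $N(D_u)$ counts the galaxies closer than $D_u$. Below 0.77 Mpc the right side of (\ref{eq:Nlower}) is less than 0.013. Thus $N(D)\ge(4\pi/3)nD^3-0.013$ at all distances, and
\begin{equation}
\int\epsilon(A/D)\,dN(D)\ge nV(A)-0.013 .
\label{eq:ext}
\end{equation}
This step needs neither the shape of the efficiency curve nor a smooth distribution of galaxies. Only the measured volume enters.

Set $\sigma=A/A_0$. Since $A_0/(10^{-22}\,{\rm Hz}^{-1/2})=8.2$ Mpc, eq.~(\ref{eq:volume}) gives $T_3\,nV(A)=\gamma\sigma^3$, with
\begin{equation}
\gamma=T_3\,n\,v\,(8.2\ {\rm Mpc})^3=1.996\,v\ {\rm yr}.
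\label{eq:gamma}
\end{equation}

We now add our own Galaxy. If $\sigma\ge0.15$, each of its sources gives $h_{rss}\ge A/(3R_0)\ge h_G$. All the interferometer runs of table~\ref{tab:runs} then have an efficiency of at least $1/2$. Their total live time is 2.71 yr, and the last term of (\ref{eq:ext}) costs less than 0.01 yr. Therefore
\begin{equation}
W(A)\ge W_0+\gamma\sigma^3,\quad W_0=1.34\ {\rm yr}\qquad(\sigma\ge0.15).
\label{eq:W}
\end{equation}
The function $\sigma^2/(W_0+\gamma\sigma^3)$ has its maximum at $\sigma^3=2W_0/\gamma$, where it equals
\begin{equation}
K=\left(\frac{4}{27\,W_0\gamma^2}\right)^{1/3}.
\label{eq:K}
\end{equation}
For the three waveforms $K$ lies between 0.124 and 0.198 per year.

\subsection{The maximization over the strength}

Let $x=h_0/h\le1$ and $r=A/h$, so that $r/R_0=\sigma x$. We show that
\begin{equation}
M(r)\le Kx^2\,W(A)
\label{eq:claim}
\end{equation}
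for every strength allowed by (a).

\subsubsection{Weak bursts}

Take $\sigma<0.15$. Then $r<R_0$, and $M(r)=\mu(r)$. We use only the Galactic sources and only O3. Those within $r'=A/h_{50}$ are detected with probability at least $1/2$, so that $W\ge T_3\,\mu(r')/2$.

If $r'\le3R_0$ we apply (\ref{eq:geo2}). Since $h_{50}\le1.5\cdot10^{-22}\,{\rm Hz}^{-1/2}$, we have $r'/r=h/h_{50}\ge666/x$, and
\begin{equation}
M(r)\le\frac{16x^2}{664^2}\,\frac{2W}{T_3}<(1.3\cdot10^{-4}\,{\rm yr}^{-1})\,x^2W .
\end{equation}
If $r'>3R_0$, then $\mu(r')=1$, and (\ref{eq:geo1}) gives
\begin{equation}
M(r)\le(0.15x)^2\,\frac{2W}{T_3}<(0.080\,{\rm yr}^{-1})\,x^2W .
\end{equation}
Both coefficients are smaller than $K$.

\subsubsection{Strong bursts}

Take $\sigma\ge0.15$. By (\ref{eq:W}) and (\ref{eq:K}), $W(A)\ge\sigma^2/K$. If $r\le2R_0$, eqs.~(\ref{eq:Nupper}) and (\ref{eq:geo1}) give $M(r)\le\sigma^2x^2$, and (\ref{eq:claim}) follows.

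If $r>2R_0$, assumption (a) still keeps $r\le82R_0<0.68$ Mpc, so that $M(r)\le2$. The exposure is at least its value at $\sigma=2/x$, hence at least $4/(Kx^2)$. Again (\ref{eq:claim}) holds, and the derivation is complete.

Inserting (\ref{eq:claim}) in (\ref{eq:master}) we obtain
\begin{equation}
R(h)\le C\left(\frac{h_0}{h}\right)^2,\qquad C=2.303\,K .
\label{eq:limit}
\end{equation}

\subsection{\label{sec:syst}Systematic effects}

The maximum in (\ref{eq:K}) occurs for $E$ somewhat below $10^{-2}M_\odot c^2$. For such bursts O3 has 50\% efficiency at about 5 Mpc, where the galaxy census is most reliable. For stronger bursts the exposure exceeds what is needed by a factor of at least $\gamma K\sigma$. This factor is above 5 when the 50\% distance reaches 40 Mpc. We never use (\ref{eq:W}) beyond $\sigma=20$, where that distance is below 140 Mpc. The uncertainty of the distant catalogs and the neglected redshift are small compared with this margin.

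The remaining effects follow from $C\propto W_0^{-1/3}\gamma^{-2/3}$. They are not included in the quoted limits.

\begin{itemize}
\item \textit{Calibration.} An error of 10\% in amplitude changes $C$ by about 20\%.

\item \textit{Very loud signals.} The advanced detectors are not characterized at the largest amplitudes, where saturation or vetoes could spoil (d). Removing O1, O2 and O3 from $W_0$ raises $C$ by 16\%.

\item \textit{An atypical Milky Way.} If our Galaxy is $b>1$ times more active than (b) implies, $\gamma$ becomes $\gamma/b$ and $C$ grows by $b^{2/3}$. This also covers an underestimate of its luminosity: a value of $8\cdot10^{10}L_\odot$ would raise $C$ by 37\%. The limit stays below 1.3 per year for $b<4.7$ at $h_0$, and for $b<4700$ at $10h_0$.

\item \textit{Polarization.} At fixed $h_{rss}$, the signal power collected by a network is that of a circular wave times $1+p\cos(4\psi-\chi)$. Here $\psi$ is the polarization angle, $\chi$ is a phase and $0\le p\le1$. By convexity, the average over $\psi$ of the $3/2$ power of this factor is at least 1. To the extent that detection depends only on the signal to noise ratio, other polarizations thus have a volume no smaller than the one we use.

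\item \textit{Direction.} The nearby galaxies are not isotropic, but the rotation of the Earth leaves only a dependence on the declination $\delta$. In the frame of an interferometer,
\begin{multline}
F_+^2+F_\times^2=\tfrac25+\tfrac47P_2(\cos\theta)+\tfrac1{35}P_4(\cos\theta)\\
+\tfrac18\sin^4\theta\cos4\phi .
\end{multline}
The daily average of a harmonic of degree $l$ is its value at the celestial pole times $P_l(\sin\delta)$. The pole has $(\theta,\phi)=(43.5^\circ,36.0^\circ)$ at Hanford and $(59.4^\circ,17.7^\circ)$ at Livingston \cite{Anderson}. The mean over the two sites is therefore
\begin{equation}
0.400+0.050P_2(\sin\delta)-0.010P_4(\sin\delta),
\end{equation}
which ranges from 0.371 to 0.440. Since $C$ scales as the inverse of the squared response, we estimate an effect of order 10\%. This estimate supports the second part of (d), but it does not prove it.
\end{itemize}

\section{\label{sec:concl}Results and Conclusions}

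Table~\ref{tab:results} gives the limit (\ref{eq:limit}) for the three waveforms. Under assumptions (a)-(d), any mixture of them, with any distribution of energies, satisfies
\begin{equation}
R(h)<0.46\left(\frac{10^{-19}\,{\rm Hz}^{-1/2}}{h}\right)^2{\rm yr}^{-1}
\label{eq:final}
\end{equation}
at 90\% confidence, for $10^{-19}\le h/{\rm Hz}^{-1/2}\le10^{-18}$. The value at the upper end also bounds the rate of all louder bursts.

\begin{table*}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
 & $h_{50}$ & & $\gamma$ & $K$ & \multicolumn{3}{c|}{\textbf{Upper limit on} $R(h)$ (yr$^{-1}$)}\\ \cline{6-8}
\textbf{Waveform} & ($10^{-22}\,{\rm Hz}^{-1/2}$) & $v$ & (yr) & (yr$^{-1}$) & $h=h_0$ & $h=3h_0$ & $h=10h_0$\\ \hline
$Q=3$ & 1.5 & 1.9 & 3.79 & 0.197 & 0.46 & 0.051 & 0.0046\\ \hline
$Q=9$ & 1.3 & 3.1 & 6.19 & 0.142 & 0.33 & 0.037 & 0.0033\\ \hline
$Q=100$ & 1.2 & 3.8 & 7.58 & 0.124 & 0.29 & 0.032 & 0.0029\\ \hline\hline
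\multicolumn{5}{|l|}{IGEC2 \cite{IGEC2b}, at full efficiency} & 1.7 & 1.7 & 1.7\\ \hline
\multicolumn{5}{|l|}{S5+S6 \cite{S6}, at full efficiency} & 1.3 & 1.3 & 1.3\\ \hline
\end{tabular}
\caption{Limits at 90\% confidence on the rate of bursts with $h_{rss}\ge h$, for circularly polarized sine-Gaussians at 849 Hz, with $h_0=10^{-19}\,{\rm Hz}^{-1/2}$. The values of $h_{50}$ and $v$ are those of the Hanford-Livingston analysis with machine learning in \cite{O3ML}. The new limits are rounded upwards.}
\label{tab:results}
\end{table*}

The gain over \cite{S6} is a factor 2.8 at $h_0$ and 280 at $10h_0$. For $Q=9$, the usual reference waveform, it is 3.9 and 390. A direct search would need 500 years of live time to match (\ref{eq:final}) at $10h_0$. Above $7h_0$ the allowed rate is lower than the IGEC2 false alarm rate of one per century.

The exponent in (\ref{eq:final}) cannot be improved without further assumptions. A thin uniform disc of radius $2R_0$ has $\mu(r)=(r/2R_0)^2$ for $r\le R_0$. Standard candles in it, at any rate compatible with the null results, give $R(h)\propto h^{-2}$ once $A/h\le R_0$. A specific model of the Galaxy can be inserted in (\ref{eq:master}), and can only lower the limit if it obeys (c).

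The price of this gain is an assumption on where the sources are, which the direct limits do not need. In particular, eq.~(\ref{eq:final}) says nothing about a single exceptional emitter close to the Sun, such as the bursters discussed in \cite{CDM}. For such sources one can still add observation times. The three bar searches of table~\ref{tab:runs} and the runs O1, O2 and O3 are mutually disjoint, and they total 1729 days. With the usual convention of unit efficiency for very strong short signals, they give
\begin{equation}
R<\frac{2.303}{4.73\ {\rm yr}}=0.49\ {\rm yr}^{-1},
\end{equation}
and the bars alone give 0.61 per year. These values improve on 1.3 per year wherever the sources are, but they are approached only well above $h_0$.

We have not used the O4a search \cite{O4a}, which was also null and reports gains of 2 to 10 over earlier runs. It can be included by adding its product of live time and volume to that of O3 in (\ref{eq:gamma}). If this product is twice that of O3 at 849 Hz, the coefficient in (\ref{eq:final}) will drop to 0.22.

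Since $C\propto\gamma^{-2/3}$, the limit on the loudest bursts scales with the square of the detector noise amplitude. It will therefore keep improving with the sensitivity of the interferometers, even when their runs are short.

\end{document}
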